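\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\Br{{\rm Br}}
\def\Im{{\rm Im}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Aut{{\rm Aut}}
\def\Ker{{\rm Ker}}
\def\Kum{{\rm Kum}}
\def\discr{{\rm discr}}
\def\rk{{\rm rk}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\UU{{\rm U}}
\def\EE{{\rm E}}
\def\DD{{\rm D}}
\def\rA{{\rm A}}
\def\II{{\rm I}}
\def\OO{{\rm O}}
\def\Enr{{\mathcal E}nr}
\def\G{{\mathcal G}}
\def\Ga{\Gamma}
\def\e{\varepsilon}
\def\ov{\overline}
\newcommand{\bin}[3]{\left(\begin{smallmatrix}#1&#2\\#2&#3\end{smallmatrix}\right)}

\title{Brauer classes of K3 surfaces\\ that descend to Enriques quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

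\begin{document}
\maketitle

\begin{abstract}
Skorobogatov and Valloni showed that each Brauer class of order 2 on a complex Kummer surface
is pulled back from an Enriques quotient. For an arbitrary complex K3 surface $X$ we determine
which elements of $\Br(X)[2]$, zero included, are pull-backs of the non-trivial Brauer class
of an Enriques quotient. This characterises the K3 surfaces for which all classes, or all
non-zero classes, arise in this way. On a Kummer surface all classes arise unless the
transcendental lattice is one of 19 explicit lattices. We also show that there are exactly seven
transcendental lattices for which the Enriques quotients of a very general surface correspond
bijectively to its Brauer classes of order 2.
\end{abstract}

\section{Introduction}

Let $X$ be a complex projective K3 surface with transcendental lattice $T(X)$, so that
$\Br(X)[2]=\Hom(T(X),\Z/2)$. Let $\mathcal F(X)$ be the set of fixed point free involutions of $X$.
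For $\sigma\in\mathcal F(X)$ the Enriques surface $X/\sigma$ has a single non-zero Brauer class.
Pulling it back to $X$ defines the map
$$\Phi_X\colon \mathcal F(X)\longrightarrow \Br(X)[2]$$
introduced by A.N. Skorobogatov and D. Valloni \cite{SV}. If the group $\Aut_{\rm Hdg}(T(X))$ of Hodge
isometries is $\{\pm1\}$, then $\Phi_X$ induces a map $\varphi_X\colon\Enr(X)\to\Br(X)[2]$ on the
finite set of isomorphism classes of Enriques quotients of $X$.

A. Beauville \cite{Bea} expressed $\Phi_X(\sigma)$ in terms of lattices. J.H. Keum \cite{K} gave a
lattice criterion for $\mathcal F(X)\neq\emptyset$ and verified it for Kummer surfaces. The
transcendental lattices satisfying this criterion were classified by S. Brandhorst, S. Sonel and
D.C. Veniani \cite{BSV}. The main theorem of \cite{SV} says that if $X$ is a Kummer surface, then
$\Im(\Phi_X)$ contains $\Br(X)[2]\setminus\{0\}$. That paper asks for which K3 surfaces the image is
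$\Br(X)[2]$ or $\Br(X)[2]\setminus\{0\}$, and whether it can contain $0$ when $X$ is a Kummer surface.
Involutions with $\Phi_X(\sigma)=0$ are constructed in \cite{HS,GS}. Examples on special Kummer surfaces can be
found in \cite[Thm.~2]{GS}, and J. Huryn and W.C. Newman \cite[\S2]{HN} have recently determined when
a Lieberman involution has this property.

In this paper we compute $\Im(\Phi_X)$ for every K3 surface $X$. The main case is $T(X)=L(2)$, where
$L$ is an even lattice. For an even lattice $L$ of signature $(2,n-2)$ we use the following notation.
The space $\ov L=L/2L$ carries the quadratic form $q(x)=(x^2)/2\bmod 2$. Let $R\subset\ov L$ be the radical of
its bilinear form and let $\ell=\dim R$, so that $n+\ell$ is even. If $\alpha$ is a linear form on $\ov L$,
then $q+\alpha$ is again a quadratic form. A quadratic form over $\F_2$ is of {\em minus type} if it takes
the value $1$ more often than $0$. Equivalently, it vanishes on the radical and has Arf invariant $1$.

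Let $\G(L)$ be the set of odd positive definite lattices of rank $12-n$ with the same discriminant
bilinear form as $L$. This set is either empty or a genus \cite[Cor.~1.16.3]{N}.
A genus is {\em idoneal} \cite{BSV} if each of its members represents $1$. We call
$L$ {\em exceptional} if $\G(L)$ is non-empty and idoneal.

\medskip

\noindent{\bf Theorem A}. {\em Let $X$ be a K3 surface that has an Enriques quotient.

\smallskip

{\rm (i)} Suppose that $T(X)$ is not of the form $L(2)$ with $L$ even. Then the quadratic form
$(x^2)/2\bmod 2$ on $T(X)/2T(X)$ is a product of two non-zero linear forms, and their sum is the only element of
$\Im(\Phi_X)$.

\smallskip

{\rm (ii)} Suppose that $T(X)=L(2)$ with $L$ even. Then $n+\ell\leq 12$, and $\Im(\Phi_X)$ consists
of all $\alpha\in\Br(X)[2]$ except those for which one of the following holds:

\smallskip

\quad{\rm (a)} $n+\ell=10$, and both $q$ and $q+\alpha$ are of minus type;

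\quad{\rm (b)} $n+\ell=12$, and $\alpha(R)=0$ or $q+\alpha$ is of minus type;

\quad{\rm (c)} $\alpha=0$ and $L$ is exceptional.

\smallskip

{\rm (iii)} An exceptional lattice $L$ satisfies $|\discr(L)|\leq 4^{12-n}$.}

\medskip

Thus (c) concerns only finitely many lattices. They can be read off from the list of idoneal genera computed
in \cite{BSV}. In rank 2 the completeness of that list is obtained under the generalised Riemann hypothesis,
but by (iii) we need only binary genera of discriminant at most 16, so no such hypothesis enters here.
We tabulate the exceptional lattices only for Kummer surfaces, and none of our proofs uses the list.

Let $\Ga=\UU^{\oplus2}\oplus\EE_8$ be the even unimodular lattice of signature $(2,10)$.
The first question of Skorobogatov and Valloni has the following answer.

\medskip

\noindent{\bf Corollary B}. {\em Let $X$ be a K3 surface. The image of $\Phi_X$ contains
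$\Br(X)[2]\setminus\{0\}$ if and only if $T(X)\cong L(2)$ for a primitive sublattice $L\subset\Ga$
satisfying at least one of the conditions

\smallskip

{\rm (1)} $n\leq 6$;

{\rm (2)} $n+\ell\leq 8$;

{\rm (3)} $n+\ell=10$ and $q$ is not of minus type.

\smallskip

\noindent The map $\Phi_X$ is surjective if and only if, in addition, {\rm (2)} or {\rm (3)} holds and $L$
is not exceptional.}

\medskip

For $n\leq 6$ every even $L$ embeds primitively in $\Ga$. Hence the conclusion of \cite[Thm.~A]{SV} holds for a K3 surface of Picard
rank at least 16 precisely when $T(X)$ is an even lattice scaled by 2. The necessity of this condition
is \cite[Cor.~2.7]{SV}.

For Kummer surfaces the zero class turns out to be almost always in the image. Recall that
$T(\Kum(A))\cong T(A)(2)$ for an abelian surface $A$.

\medskip

\noindent{\bf Theorem C}. {\em Let $X=\Kum(A)$ be a Kummer surface of Picard rank $\rho$. If $T(A)$ is one of the
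following $19$ lattices, then $\Im(\Phi_X)=\Br(X)[2]\setminus\{0\}$. In all other cases $\Phi_X$ is surjective.}
$$
\begin{array}{ll}
\rho=20: & \bin212;\\[2mm]
\rho=19: & \UU\oplus(2),\quad
L_8=\left(\begin{smallmatrix}2&1&0\\1&2&1\\0&1&-2\end{smallmatrix}\right);\\[3mm]
\rho=18: & \UU\oplus B,\ \text{where}\ B=\UU,\ \UU(2),\ \UU(3),\ \UU(4),\ \bin022,\ \bin032,\ \bin232;\\[2mm]
\rho=17: & \UU^{\oplus 2}\oplus(-2d),\ \text{where}\ d=1,2,3,4,5,6,8,9,12.
\end{array}
$$

H. Ohashi \cite{O1,O2} found that a very general Kummer surface of product type has 15 Enriques quotients, and that a very
general Jacobian Kummer surface has 31. It follows that in these two cases $\varphi_X$ is a bijection onto
$\Br(X)[2]\setminus\{0\}$, see \cite[Cor.~B]{SV}. These are the cases $k=0$ and $k=1$ of our last result.

\medskip

\noindent{\bf Theorem D}. {\em Let $X$ be a K3 surface with $\Aut_{\rm Hdg}(T(X))=\{\pm1\}$. Then
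$\varphi_X$ is a bijection from $\Enr(X)$ onto $\Br(X)[2]\setminus\{0\}$ if and only if
$$T(X)\cong\UU(2)^{\oplus2}\oplus\rA_k(2),\qquad 0\leq k\leq 6.$$
Such a surface has exactly $2^{k+4}-1$ Enriques quotients.}

\medskip

Theorem D comes from a description of the fibres of $\varphi_X$ as sets of orbits of finite Weyl groups.
For $T(X)=L(2)$ this refines, Brauer class by Brauer class, the counting methods of
Ohashi \cite{O1} and of I. Shimada and Veniani \cite{ShV}. It also extends \cite[Thm.~C]{SV} to orders of odd conductor,
see Corollary \ref{fibres} and the paragraph after it.

Section \ref{pre} translates the problem into one about unimodular lattices. The odd lattice used there was
introduced into the theory of Enriques surfaces by D. Allcock \cite{All}, and the relevance of idoneal genera
was discovered in \cite{BSV}. Section \ref{mod2} contains the proofs of Theorem A and Corollary B.
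Sections \ref{kumm} and \ref{count} are devoted to Theorems C and D, respectively.

\section{Unimodular lattices and Enriques quotients} \label{pre}

We write $\UU$ for the hyperbolic plane, $(a)$ for the lattice of rank 1 with Gram matrix $a$, and $M(t)$ for the lattice $M$
with its form multiplied by $t$. Put $\II_{a,b}=(1)^{\oplus a}\oplus(-1)^{\oplus b}$.
The root lattices $\rA_k$, $\DD_k$, $\EE_k$ are negative definite, and $\rA_0=0$.
The {\em norm} of a vector $x$ is $(x^2)$. For any lattice $M$ let $\ov M=M/2M$, and let $\bar x\in\ov M$ be the class of $x\in M$. If $M$ is even,
$q$ denotes the quadratic form $(x^2)/2\bmod 2$ on $\ov M$. We use the following standard facts.

\smallskip

(L1) If $M$ and $M'$ are the orthogonal complements of each other in a unimodular lattice $\Lambda$, then the same is true of the subspaces
$\ov M$ and $\ov{M'}$ of $\ov\Lambda$.

(L2) The unimodular overlattices of $M\oplus M'$ in which $M$ and $M'$ are primitive correspond to the
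anti-isometries between the discriminant bilinear forms of $M$ and $M'$. For even lattices, the even overlattices correspond to the
anti-isometries of discriminant quadratic forms \cite[\S1]{N}.

(L3) An indefinite unimodular lattice is determined by its signature and parity. A positive definite
unimodular lattice of rank $k\leq 11$ is $\Z^k$ or $\EE_8(-1)\oplus\Z^{k-8}$, see \cite{Kn}.

(L4) An even lattice of signature $(2,n-2)$ with $n\leq6$ embeds primitively in $\Ga$. An even negative definite
lattice of rank at most 4 embeds primitively in $\EE_8$. See \cite[Thm.~1.12.4]{N}.

\smallskip

Let $N=\UU\oplus\UU(2)\oplus\EE_8(2)$, and let $e,f$ be the standard basis of the first summand.
For $x=ae+bf+u$ with $u\in\UU(2)\oplus\EE_8(2)$ put
$$\lambda_1(x)=a\bmod 2,\qquad \lambda_2(x)=b\bmod 2,\qquad \e=\lambda_1+\lambda_2.$$
We call an embedding into $N$ {\em admissible} if it is primitive and the orthogonal complement of its image has no
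vectors of norm $-2$.

\begin{theo}[Beauville, Keum, Ohashi] \label{BKO}
Let $X$ be a K3 surface. Then $\Im(\Phi_X)$ is the set of characters $i^*(\e)$, where $i\colon T(X)\hookrightarrow N$ is admissible.
If $\Aut_{\rm Hdg}(T(X))=\{\pm1\}$, then $\varphi_X^{-1}(\alpha)$ is in bijection with the set of
$\OO(N)$-orbits of admissible embeddings $i$ such that $i^*(\e)=\alpha$.
\end{theo}
{\em Proof.} This combines results of \cite{Bea,K,O2}; see \cite[Thms.~2.4, 2.5, Cor.~2.6]{SV}. $\Box$

\medskip

Quadratic forms on an $\F_2$-vector space are the same as homogeneous polynomials of degree 2. So a non-zero
quadratic form factors into linear forms in at most one way, up to order, and a product of non-zero linear forms is non-zero. On $\ov N$ we have
\begin{equation} \label{fact}
q=\lambda_1\lambda_2 .
\end{equation}
Hence $\OO(N)$ preserves the pair $\{\lambda_1,\lambda_2\}$. Its two members are exchanged by the isometry that swaps $e$ and $f$.

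The vectors $2e,f$ span a copy of $\UU(2)$, and the vectors $e+f,e-f$ span a copy of $\II_{1,1}(2)$. We can therefore identify
$\Ker(\lambda_1)=\Ga(2)$ and $\Ker(\e)=\II_{2,10}(2)$. Both lattices contain $v_0=2e$, and
\begin{equation} \label{two}
N=(\Ga+\tfrac12\Z v_0)(2)=(\II_{2,10}+\tfrac12\Z v_0)(2).
\end{equation}
In $\II_{2,10}$ the vector $v_0$ is characteristic. In $\Ga$ it is primitive and isotropic, and the restriction of
$\e$ to $\Ga$ is $x\mapsto(x.v_0)\bmod 2$, the product being taken in $\Ga$.
By (\ref{two}), the stabiliser of $\lambda_1$ in $\OO(N)$ is the stabiliser of $\bar v_0$ in $\OO(\Ga)$.

Let $L$ be an even lattice of signature $(2,n-2)$. For a primitive embedding $j\colon L\hookrightarrow\Ga$
let $K_j$ be the orthogonal complement, which is negative definite. Let $G_j$ be the finite group of isometries of $\Ga$ that fix
$j(L)$ pointwise. We view $\ov L$ as a subspace of $\ov\Ga$ via $j$, and for $\alpha\in\Hom(L,\Z/2)$ define
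$$\Omega_j(\alpha)=\{v\in\ov\Ga\setminus\ov L\ |\ q(v)=0,\ (v.x)=\alpha(x)\ \text{for all}\ x\in\ov L\}.$$
Note that $\Omega_j(0)\subset\ov K_j$ by (L1).

\begin{prop} \label{even}
{\rm (i)} A primitive embedding $i\colon L(2)\hookrightarrow N$ with $i^*(\e)=\alpha$ exists if and only if
$\Omega_j(\alpha)\neq\emptyset$ for some $j$.

{\rm (ii)} If $\alpha\neq0$, then all such embeddings are admissible. Their $\OO(N)$-orbits are in bijection with
$\coprod_j G_j\backslash\Omega_j(\alpha)$, where $j$ runs over the primitive embeddings $L\hookrightarrow\Ga$ modulo $\OO(\Ga)$.

{\rm (iii)} An admissible embedding with $i^*(\e)=0$ exists if and only if, for some $j$, some element of
$\Omega_j(0)$ is not the class of a vector of norm $-4$ in $K_j$.
\end{prop}
{\em Proof.} Let $i\colon L(2)\hookrightarrow N$ be an embedding. All norms in $L(2)$ are divisible by 4, so by (\ref{fact}) one of
$i^*(\lambda_1)$, $i^*(\lambda_2)$ is zero. Applying an element of $\OO(N)$, we may assume that $i^*(\lambda_1)=0$.
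Then $i$ comes from an embedding $j\colon L\hookrightarrow\Ga$.

By (\ref{two}), $i$ is primitive if and only if $j$ is primitive and
$j(L)\otimes\Q$ does not meet $\frac12v_0+\Ga$. For primitive $j$ the latter condition says that $\bar v_0\notin\ov L$.
So $i$ is primitive with $i^*(\e)=\alpha$ exactly when $j$ is primitive and $\bar v_0\in\Omega_j(\alpha)$.
The map $\OO(\Ga)\to\OO(\ov\Ga,q)$ is surjective, by \cite[Thm.~1.14.2]{N} applied to $\Ga(2)$. By Witt's theorem, $\OO(\Ga)$ is therefore
transitive on the non-zero $v\in\ov\Ga$ with $q(v)=0$. This proves (i).

By (\ref{fact}), $\lambda_1$ takes the value 1 on each vector of norm $-2$ in $N$. These vectors are thus the vectors $u/2$, where
$u\in v_0+2\Ga$ has norm $-4$ in $\Ga$. So a primitive $i$ fails to be admissible exactly when $\bar v_0$ is the
class of a vector of norm $-4$ in $K_j$, which is possible only for $\alpha=0$. This gives (iii) and the first claim of (ii); for the latter cf.~\cite[Lemma~2.3]{SV}.

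If $\alpha\neq0$, then $i^*(\lambda_2)\neq0$. Hence two embeddings normalised as above are equivalent under $\OO(N)$ if and only if they
are equivalent under the stabiliser of $\lambda_1$, which is the stabiliser of $\bar v_0$ in $\OO(\Ga)$.
By transitivity, the equivalence classes correspond to the $\OO(\Ga)$-orbits of pairs $(j,v)$ with $v\in\Omega_j(\alpha)$. $\Box$

\begin{prop} \label{odd}
A primitive embedding $i\colon L(2)\hookrightarrow N$ with $i^*(\e)=0$ exists if and only if $\G(L)\neq\emptyset$.
Moreover, the following are equivalent:

{\rm (i)} there is an admissible embedding $i\colon L(2)\hookrightarrow N$ with $i^*(\e)=0$;

{\rm (ii)} there is a primitive embedding $L\hookrightarrow\II_{2,10}$ whose orthogonal complement is odd and has no vectors of norm $-1$;

{\rm (iii)} some lattice in $\G(L)$ does not represent $1$.
\end{prop}
{\em Proof.} An embedding $i$ with $i^*(\e)=0$ is the same as an embedding $L\hookrightarrow\II_{2,10}$. As in the previous proof, $i$ is primitive if and only if $L$ is
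primitive in $\II_{2,10}$ and $\bar v_0\notin\ov L$. Since $v_0$ is characteristic, (L1) shows that $\bar v_0\notin\ov L$ if and only if $L^\perp$ is odd.
By (L2) and (L3), the odd lattices that occur as $L^\perp$ are the lattices $J(-1)$ with $J\in\G(L)$.
Finally, the vectors of norm $-2$ in $N$ lie in $\Ker(\e)$ by (\ref{fact}), so they are the vectors of norm $-1$ in $\II_{2,10}$. $\Box$

\section{Quadratic forms modulo 2} \label{mod2}

Fix a primitive embedding $j\colon L\hookrightarrow\Ga$ and write $K=K_j$, $\Omega=\Omega_j$. By (L1),
$R=\ov L\cap\ov K$ is also the radical of $\ov K$. Therefore
$$\dim(\ov K/R)=12-n-\ell=2m$$
for an integer $m\geq0$. Consider the Gauss sum
$$\gamma(\alpha)=\sum_{x\in\ov L}(-1)^{q(x)+\alpha(x)}.$$
It is zero if $(q+\alpha)(R)\neq0$, and equals $\pm2^{(n+\ell)/2}$ otherwise. Write $\gamma(\alpha)=2^{6-m}s(\alpha)$, where $s(\alpha)\in\{0,\pm1\}$.
Thus $s(\alpha)=-1$ means that $q+\alpha$ is of minus type.

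\begin{lem} \label{nu}
The cardinality $\nu(\alpha)$ of $\Omega(\alpha)$ does not depend on $j$ and is given by
$$\nu(\alpha)=\begin{cases}
2^{\ell-1}\big(4^m+2^ms(\alpha)\big)&\text{if }\alpha(R)\neq0,\\
2^{\ell-1}\big(4^m+2^ms(\alpha)-1-s(0)s(\alpha)\big)&\text{if }\alpha(R)=0.
\end{cases}$$
It is zero precisely in cases {\rm (a)} and {\rm (b)} of Theorem A.
\end{lem}
{\em Proof.} The vectors $v\in\ov\Ga$ that induce the linear form $\alpha$ on $\ov L$ form a coset $C_\alpha$ of $\ov K$.
The sum of $(-1)^{q(v)}$ over $\ov\Ga$ is $2^6$, and $q(v)+(v.x)=q(v+x)+q(x)$. Hence
$$\sum_{v\in C_\alpha}(-1)^{q(v)}=2^{-n}\sum_{x\in\ov L}(-1)^{\alpha(x)}\sum_{v\in\ov\Ga}(-1)^{q(v)+(v.x)}
=2^{6-n}\gamma(\alpha)=2^{\ell+m}s(\alpha).$$
As $|C_\alpha|=2^{\ell+2m}$, the form $q$ has $2^{\ell-1}(4^m+2^ms(\alpha))$ zeros in $C_\alpha$. We must discard those in $\ov L$.

If $\alpha(R)\neq0$, then $C_\alpha\cap\ov L=\emptyset$. If $\alpha(R)=0$, then $C_\alpha\cap\ov L$ is a coset $x+R$, and
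$s(\alpha)=(-1)^{q(x)}s(0)$. When $q(R)\neq0$, we have $s(0)=0$ and $q$ vanishes on half of $x+R$. When $q(R)=0$, the form $q$ is constant on $x+R$.
In both cases it has $2^{\ell-1}(1+s(0)s(\alpha))$ zeros there. This proves the formula.

The first expression is zero exactly when $m=0$ and $s(\alpha)=-1$. The second one is positive for $m\geq2$, and for $m=1$ it is zero
exactly when $s(0)=s(\alpha)=-1$. If $m=0$ and $\alpha(R)=0$, then $C_\alpha=x+R\subset\ov L$, so $\nu(\alpha)=0$. $\Box$

\medskip

For $a\in\F_2$ let $Z_a=\{v\in\ov K\setminus R\ |\ q(v)=a\}$. In particular, $Z_0=\Omega(0)$.

\begin{lem} \label{span}
If $Z_0\neq\emptyset$, then $Z_0$ spans $\ov K$. If $m\geq2$, then $Z_1$ spans $\ov K$.
\end{lem}
{\em Proof.} Let $v\in Z_0$. Choose $v'\in\ov K$ with $(v.v')=1$. Adding $v$ if necessary, we can assume that $v'\in Z_0$.
For each $u\in\ov K$ orthogonal to $v$ and $v'$ we have $u+v+q(u)v'\in Z_0$. This gives the first claim.

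If $m\geq2$, then $\ov K=V\oplus V^\perp$, where $V$ is an anisotropic plane and $V^\perp\neq R$. We have $V\setminus\{0\}\subset Z_1$.
If $u\in V^\perp\setminus R$ and $v\in V\setminus\{0\}$, then $u$ or $u+v$ is in $Z_1$. Since $V^\perp\setminus R$ spans $V^\perp$, the second claim follows. $\Box$

\subsubsection*{Proof of Theorem A}

(i) Here $q$ is not identically zero on $T(X)/2T(X)$. For each admissible embedding $i$ it equals $i^*(\lambda_1)\,i^*(\lambda_2)$ by (\ref{fact}).
The factorisation is unique, so $i^*(\e)=i^*(\lambda_1)+i^*(\lambda_2)$ does not depend on $i$. Now apply Theorem \ref{BKO}.

(ii) As $X$ has an Enriques quotient, $L$ embeds primitively in $\Ga$ by Proposition \ref{even}~(i). So $n+\ell=12-2m\leq12$.
For $\alpha\neq0$ the statement follows from Theorem \ref{BKO}, Proposition \ref{even} and Lemma \ref{nu}.
Let $\alpha=0$. If (a) or (b) holds, then $\nu(0)=0$ and $0\notin\Im(\Phi_X)$. Otherwise $\G(L)\neq\emptyset$ by Propositions
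\ref{even}~(i) and \ref{odd}, and the latter shows that $0\in\Im(\Phi_X)$ if and only if $\G(L)$ is not idoneal.

(iii) Let $L$ be exceptional. By the same two propositions there is an embedding $j$ for which $Z_0\neq\emptyset$, and every element of $Z_0$ is the class
of a vector of norm $-4$ in $K$. By Lemma \ref{span}, $K$ contains $12-n$ linearly independent vectors of norm $-4$.
Hadamard's inequality gives $|\discr(L)|=|\discr(K)|\leq4^{12-n}$. $\Box$

\subsubsection*{Proof of Corollary B}

The group $\Br(X)[2]$ has at least three non-zero elements. If they all lie in $\Im(\Phi_X)$, then Theorem A (i) and Proposition \ref{even} show that
$T(X)=L(2)$ with $L$ primitive in $\Ga$. For such an $L$ we must decide when $\nu(\alpha)>0$ for all $\alpha\neq0$.
By Lemma \ref{nu} this holds in cases (2) and (3), which are exactly the cases with $\nu(0)>0$. Two other cases remain.

Suppose that $n+\ell=10$ and $q$ is of minus type. Then $\nu(\alpha)=0$ if and only if $\alpha$ is the product with some $x\in\ov L/R$ such that $q(x)=0$.
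A non-zero $x$ of this kind exists if and only if $n-\ell\geq4$, that is, $n\geq7$.

Suppose that $n+\ell=12$. If $n\geq7$, then $R\neq\ov L$, so some $\alpha\neq0$ vanishes on $R$ and has $\nu(\alpha)=0$. Otherwise $n=\ell=6$ and $R=\ov L$.
Then $q+\alpha$ is linear, hence not of minus type, and $\nu(\alpha)>0$ for all $\alpha\neq0$.

This proves the first statement. The second one now follows from Theorem A (ii). $\Box$

\section{Kummer surfaces} \label{kumm}

Let $X=\Kum(A)$ and $L=T(A)$, so that $n=22-\rho\leq5$. By \cite[Thm.~A]{SV}, or by Corollary B and (L4), we only need to decide whether $0\in\Im(\Phi_X)$.
By \cite[Cor.~4.4]{M}, we have $L=\UU\oplus B$ with $B$ even of signature $(1,1)$ if $\rho=18$, and
$L=\UU^{\oplus2}\oplus(-2d)$ with $d\geq1$ if $\rho=17$.

In this section it is convenient to work with positive definite lattices. Put $E=\EE_8(-1)$. We realise $E$ as the set of vectors in $\Z^8\cup(\Z+\frac12)^8$ with even sum of coordinates, and write
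$e_1,\ldots,e_8$ for the standard basis of $\Z^8$. If $r\in E$ has norm 2, then $\pm r$ are the only vectors of norm 2 in $r+2E$.
The vectors of norm 4 in $2e_1+2E$ are $\pm2e_1,\ldots,\pm 2e_8$.

A {\em partner} of $L$ is an even positive definite lattice $M$ of rank $12-n$ with the same discriminant quadratic form as $L$.
By (L2) the partners are the lattices $K_j(-1)$. Call a class $\kappa\in\ov M$ {\em good} if $q(\kappa)=0$, $\kappa$ is not in the radical of $\ov M$, and
$\kappa$ contains no vector of norm 4. By Theorem \ref{BKO} and Proposition \ref{even} (iii),
\begin{center}
$0\in\Im(\Phi_X)$ if and only if some partner of $L$ has a good class.
\end{center}

\begin{lem} \label{sum}
Let $M_0$ be an even positive definite lattice. If some non-zero class in $\ov M_0$ contains no vector of norm $2$, then $E\oplus M_0$ has a good class.
\end{lem}
{\em Proof.} Add to this class a non-zero class of $\ov E$ with the same value of $q$. All vectors in the sum have norm at least $4+2$. $\Box$

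\medskip

For $\rho=18$ and $\rho=19$ we construct partners as follows. Let $B$ be as above if $\rho=18$, and let $B=L$ if $\rho=19$.
Choose $y\in B$ with $(y^2)=-2c<0$ and $c$ as small as possible. Then $y$ is primitive. Let $w\mapsto w^\circ$ be the
orthogonal projection of $B$ to $y^\perp\otimes\Q$. Its image $B^\circ\cong B/\Z y$ is positive definite, and
$$((w^\circ)^2)=(w^2)+(w.y)^2/2c.$$
Let $\eta\in E$ be a primitive vector of norm $2c$. The vector $y+\eta\in B\oplus E$ is isotropic and has product 1 with some vector of $E$. Hence
$B\oplus E\cong\UU\oplus M_\eta$, where
$$M_\eta=(y+\eta)^\perp/\Z(y+\eta).$$
So $M_\eta$ is a partner of $L$. Suppose that $w\in B$ and $z\in E$ satisfy
\begin{equation} \label{wz}
\bar z\notin\{0,\bar\eta\},\qquad q(z)=q(w),\qquad (z.\eta)\equiv(w.y)\bmod 2.
\end{equation}
Then $\bar w+\bar z$ is orthogonal to $\bar y+\bar\eta$, so it defines a class $\kappa\in\ov M_\eta$ with $q(\kappa)=0$.
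This class is not in the radical, because by (L1) some vector of $E$ orthogonal to $\eta$ has odd product with $z$.
Every vector in $\kappa$ is the image of some $w'+z'$ with
\begin{equation} \label{rep}
w'\in w+2B,\qquad z'\in z+2E,\qquad (w'.y)+(z'.\eta)=0.
\end{equation}
For a given $w$ we can always satisfy (\ref{wz}) with
\begin{equation} \label{choice}
(z^2)\in\{2,4\},\qquad (z.\eta)\in\{0,1\}.
\end{equation}
Indeed, the required Gram matrix of $\eta,z$ is positive definite, so by (L4) it is realised by a basis of a primitive sublattice of $E$.

\begin{lem} \label{short}
{\rm (i)} If $0\notin\Im(\Phi_X)$, then each class in $B^\circ/2B^\circ$ contains a vector of norm less than $4$.

{\rm (ii)} A non-zero vector of $B^\circ$ of norm less than $4$ is of the form $\pm w^\circ$, where $\big((w^2),(w.y)\big)$ is
$(0,c)$, $(2,c-1)$ or $(2,c)$. Its norm is $c/2$, $(c+1)^2/2c$ or $c/2+2$, respectively.
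\end{lem}
{\em Proof.} (i) Suppose that all vectors in $w^\circ+2B^\circ$ have norm at least 4, and form $\kappa$ as above.
In (\ref{rep}) the vector $z'$ is not proportional to $\eta$, by (\ref{wz}). Hence
$(z'^2)>(z'.\eta)^2/2c=(w'.y)^2/2c$, and $(w'^2)+(z'^2)>((w'^\circ)^2)\geq4$. So $\kappa$ is good.

(ii) After a change of sign, the vector has a lift $w$ such that $b=(w.y)$ satisfies $0\leq b\leq c$. Write $(w^2)=2a$, so that
$0<2a+b^2/2c<4$. Then $-c<a\leq1$, and the minimality of $c$ gives $a\in\{0,1\}$. We also have $a+b>0$, so the norm $2(a+b-c)$ of $w+y$ is greater than
$-2c$. Using minimality again, we get $a+b\geq c$. $\Box$

\subsubsection*{Proof of Theorem C}

For $\rho=20,19,18$ we first show that if $0\notin\Im(\Phi_X)$, then $L$ is on the list. We then prove the converse for these ranks, and finally treat $\rho=17$.

\subsubsection*{$\rho=20$}

The lattice $E\oplus L$ is a partner of $L$. By Lemma \ref{sum}, each of the three non-zero classes of $\ov L$ contains a vector of norm 2.
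Hence $L\cong\bin212$.

\subsubsection*{$\rho=19$}

We first exclude two kinds of lattices. If $L=\UU\oplus(2t)$ with $t\geq2$, then the partner $E\oplus(2t)$ has a good class by Lemma \ref{sum}.

Next, let $L=\UU(t)\oplus(2)$ with $t\geq3$. Let $\eta,r$ be a basis of a primitive sublattice of $E$ with Gram matrix $\bin{2t}22$.
Our construction, applied to the binary lattice $\UU(t)$, shows that
$M'=\{z\in E\,|\,(z.\eta)\equiv0\bmod t\}$ has the same discriminant form as $\UU(t)$. So $M'\oplus(2)$ is a partner of $L$.
Choose $u\in r+2E$ orthogonal to $\eta$. Its class in $\ov{M'}$ has $q(u)=1$, and is not in the radical because $\bar r\notin\{0,\bar\eta\}$.
It contains no vector of norm 2, since $\pm r\notin M'$. The sum of this class and the generator of $(2)$ is good.

It is now enough to show that $L$ contains $\UU$, or is one of $\UU(3)\oplus(2)$, $\UU(4)\oplus(2)$, $L_8$.
Note that $L$ contains $\UU$ as soon as an isotropic vector has product $\pm1$ with another vector.

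By reduction theory, $B^\circ$ is generated by vectors $w_1^\circ,w_2^\circ,w_3^\circ$ with zero sum and pairwise non-positive products.
Selling's formula gives the norm of $\sum a_iw_i^\circ$ as $-\sum_{i<j}(w_i^\circ.w_j^\circ)(a_i-a_j)^2$, so each $w_i^\circ$ is shortest in its class modulo $2B^\circ$.
By Lemma \ref{short} its norm $t_i$ is less than 4, and $(w_i.y)\equiv c+\delta_i\bmod 2c$, where
$$\delta_i=\pm1,\ \ t_i=(c+1)^2/2c\qquad\text{or}\qquad\delta_i=0,\ \ t_i\in\{c/2,\ c/2+2\}.$$
Since $w_1+w_2+w_3\in\Z y$, we have $\delta_1+\delta_2+\delta_3\equiv c\bmod 2c$. Hence $c\leq3$.
The vectors $w_1,w_2,y$ form a basis of $L$, and $2(w_1^\circ.w_2^\circ)=t_3-t_1-t_2$.

Let $c=1$. An odd number of the $t_i$ are equal to 2, and the others are $1/2$ or $5/2$. If some $t_i=1/2$, then an isotropic vector has product 1 with $y$.
If $t_1=t_2=t_3=2$, choose $w_1,w_2$ orthogonal to $y$. Then $w_1+y$ is isotropic and has product $-1$ with $w_2$.
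In the remaining case we can assume $(t_1,t_2,t_3)=(2,5/2,5/2)$, $(w_1.y)=0$ and $(w_2.y)=1$. Then the Gram matrix of $-w_1,w_2,y$ is $L_8$.

Let $c=2$ or $c=3$. Exactly $c$ of the $\delta_i$ are non-zero, and these are equal. After renumbering, and changing the sign of $y$ if necessary, we can choose
$w_1,w_2$ with $(w_1.y)=(w_2.y)=c+1$. These vectors are isotropic and $(w_1.w_2)=t_3/2-2t_1$. The possibilities are
$$\big(c,\ t_3,\ (w_1.w_2)\big)=(2,1,-4),\quad(2,3,-3),\quad(3,8/3,-4).$$
Put $u=y+w_1+w_2$. In the first case $(u.w_1)=-1$, so $L$ contains $\UU$. In the other two cases $u$ has norm 2 and is orthogonal to $w_1$ and $w_2$, so
$L\cong\UU(c+1)\oplus(2)$.

\subsubsection*{$\rho=18$}

By Lemma \ref{short} we have $B=\Z w\oplus\Z y$ with $w$ as in part (ii) of that lemma. Subtracting an even multiple of $y+\eta$, we can assume in (\ref{rep}) that
$w'=kw$ with $k$ odd.

Suppose that $(w^2)=2$, and choose $\eta,z$ as in (\ref{choice}), so that $(z^2)=2$. The class $\kappa$ is not good, so $2k^2+(z'^2)=4$ for some $w'+z'$ as in (\ref{rep}).
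Then $k=\pm1$ and $z'=\pm z$, whence $(w.y)=(z.\eta)\leq1$. This leaves $((w.y),c)=(0,1),(1,2),(1,1)$.
The Gram matrix of $w+y,w$ is then $\bin022$, $\bin032$, $\bin232$, respectively.

Suppose that $(w^2)=0$. Then $B\cong\UU(c)$ and $c\leq7$. For $c=5,6,7$ take $z=2e_1$ and, respectively,
$$\eta=\tfrac12(3,3,3,3,1,1,1,1),\quad(2,2,1,1,1,1,0,0),\quad\tfrac12(3,3,3,3,3,3,1,1).$$
These are primitive vectors of norm $2c$, and (\ref{wz}) holds. A vector of norm 4 in $\kappa$ would have $z'=\pm2e_i$ and
$|(z'.\eta)|=|k|c\geq5$. This is impossible, so $\kappa$ is good. Therefore $c\leq4$.

\subsubsection*{The exceptional lattices for $\rho\geq18$}

Let $L$ be one of the ten listed lattices of rank at most 4, and assume that $0\in\Im(\Phi_X)$.
For four of them we use Kneser's gluing method with an auxiliary lattice $P$:
$$\begin{array}{c|cccc}
L&\bin212&\UU\oplus(2)&L_8&\UU\oplus\bin232\\[1mm] \hline
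\rule{0mm}{5mm}P&(3)&(2)&\bin313&\bin213\\[1mm]
\beta&1/3&1/2&3/8&2/5\\
h&3&2&3&2
\end{array}$$
Inverting the Gram matrices, we see that the discriminant groups of $P$ and $L$ are cyclic, with generators of norm $\beta$ and $-\beta$ in $\Q/\Z$, respectively.
By Proposition \ref{odd} some $J\in\G(L)$ does not represent 1. By (L2), $J$ is the orthogonal complement of $P$ in a positive definite unimodular lattice $\Lambda$
of rank $8+h$. No vector of norm 1 in $\Lambda$ is orthogonal to $P$. As $J$ is odd, $P$ contains no characteristic vector of $\Lambda$.

If $\Lambda=\Z^{8+h}$, then the basis vectors of $P$ involve at most six coordinates, which is too few. So $\Lambda=E\oplus\Z^h$ by (L3).
A non-characteristic vector of norm 3 involves exactly one coordinate of $\Z^h$, and for $h=2$ a non-characteristic vector of norm 2 involves none.
In each of the four cases some coordinate vector of $\Z^h$ is therefore orthogonal to $P$, a contradiction.

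In the other six cases $L=\UU\oplus B$, where $B$ has a basis $x,x'$ with Gram matrix $\bin0t{2a}$, and either $a=0$, $1\leq t\leq4$, or $a=1$, $t\in\{2,3\}$.
Take an embedding $L\hookrightarrow\II_{2,10}$ as in Proposition \ref{odd} (ii). The complement of the summand $\UU$ is unimodular, so it contains a vector $x''$ with $(x.x'')=1$.
Adding a vector of $L^\perp$ if necessary, we can make $(x''^2)$ even, and then, adding a multiple of $x$, zero. Thus $x,x''$ span a second copy of $\UU$.
The complement of the two copies is $\II_{0,8}$ by (L3). Write $x'=kx+tx''+z$ with $z=(z_1,\ldots,z_8)\in\II_{0,8}$. Then
$$\sum z_i^2\equiv-2a\bmod 2t,\qquad L^\perp\cong\{u\in\II_{0,8}\ |\ (u.z)\equiv0\bmod t\}.$$
Since $L^\perp$ has no vector of norm $-1$, no $z_i$ is divisible by $t$. This rules out $t=1$. If $t=2$, then all $z_i$ are odd and $L^\perp$ is even.
If $t=3$, then $\sum z_i^2\equiv2\not\equiv-2a\bmod3$. If $t=4$ and exactly $p$ of the $z_i$ are odd, then $p+4(8-p)\equiv0\bmod8$. So $p=0$ or $p=8$, and in both cases $L^\perp$ is even.
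Each case gives a contradiction.

\subsubsection*{$\rho=17$}

The orthogonal complement of any $\UU^{\oplus2}\subset\II_{2,10}$ is $\II_{0,8}$. By Proposition \ref{odd} (ii) and (L1), we have $0\in\Im(\Phi_X)$ if and only if
$$2d=z_1^2+\ldots+z_8^2$$
for non-zero integers $z_i$ that have no common factor and are not all odd.
The number of odd $z_i$ is then 6, 4 or 2. In the first case the only such sums below 26 are 14 and 22. In the second case the only one is 20, and in the third there are none.
So the listed values of $d$ are impossible.

On the other hand, with exponents denoting repetition, the vectors
$$(1^6,2,2),\quad(1^4,2^4),\quad(1^6,2,4),\quad(1^4,2^3,4)$$
give $d=7,10,13,16$. By Gauss's theorem, $3+8k$ is a sum of three odd squares for each $k\geq0$. Substituting these for three of the entries 1 increases $d$ by $4k$ and leaves
an entry 1 in place. This produces every $d$ that is not listed, and completes the proof of Theorem C. $\Box$

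\section{Counting Enriques quotients} \label{count}

We return to the notation of Section \ref{mod2}. A {\em root} of $K$ is a vector of norm $-2$. Let $W(K)\subset\OO(\Ga)$ be the group generated by the reflections in the roots of $K$.

\begin{lem} \label{weyl}
We have $G_j=W(K_j)$.
\end{lem}
{\em Proof.} Clearly $W(K)\subset G_j$. If the inclusion is strict, then some $g\in G_j$ of prime order $p$ preserves a system of positive roots of $K$.
The sum of the positive roots is fixed by $g$ and is orthogonal to no root. Hence the orthogonal complement $C\subset K$ of the fixed lattice of $g$ in $\Ga$
has no roots. It is negative definite of rank at most 10.

Extend $g$ by the identity to the K3 lattice $\Ga\oplus\UU\oplus\EE_8$. By \cite[Thm.~4.3]{N2}, an isometry of finite order of the K3 lattice for which $C$ is negative definite, has rank at most 18 and contains no roots
is induced by a symplectic automorphism of a K3 surface. For such an automorphism $\rk(C)\geq12$ if $p$ is odd, and $C\cong\EE_8(2)$ if $p=2$, see \cite[Ch.~15]{H}.
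But the discriminant group of a primitive sublattice of rank 8 in $\Ga$ is generated by four elements, whereas that of $\EE_8(2)$ is $(\Z/2)^8$. $\Box$

\begin{cor} \label{fibres}
Let $X$ be a K3 surface with $\Aut_{\rm Hdg}(T(X))=\{\pm1\}$ and $T(X)=L(2)$, where $L$ is even. For each non-zero $\alpha\in\Br(X)[2]$ there is a bijection
$$\varphi_X^{-1}(\alpha)\cong\coprod_jW(K_j)\backslash\Omega_j(\alpha),$$
where $j$ runs over the primitive embeddings $L\hookrightarrow\Ga$ modulo $\OO(\Ga)$. The cardinality of this set depends only on the orbit of $\alpha$ under $\OO(L\otimes\Z_2)$.
\end{cor}
{\em Proof.} The bijection is given by Theorem \ref{BKO}, Proposition \ref{even} (ii) and Lemma \ref{weyl}.
Let $g\in\OO(L\otimes\Z_2)$. Replace the overlattice $\Ga$ of $L\oplus K_j$ by the one that agrees with $\Ga$ at the odd primes and with
$(g\oplus1)(\Ga\otimes\Z_2)$ at 2. It is again even and unimodular. We obtain a permutation $j\mapsto j'$ of the classes of embeddings, and $g\oplus1$ induces
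$W(K_j)$-equivariant bijections $\Omega_j(\alpha)\to\Omega_{j'}(\alpha\circ g^{-1})$. $\Box$

\medskip

For example, let $X$ have Picard rank 20, and suppose that the order $\End_{\rm Hdg}(T(X))$ has discriminant congruent to 5 modulo 8 and different from $-3$.
Then $T(X)\otimes\Z_2$ is a multiple of $\rA_2\otimes\Z_2$. If this multiple is odd, then $\Enr(X)=\emptyset$ by Theorem A (i). Otherwise $\OO(L\otimes\Z_2)$ permutes the three non-zero classes
transitively. In both cases the fibres above these classes have the same cardinality. For maximal orders this was proved in \cite[Thm.~C]{SV} using complex multiplication.

\subsubsection*{Proof of Theorem D: sufficiency}

Let $L=\UU^{\oplus2}\oplus P$, where $P=\rA_k$ and $k\leq6$. Up to $\OO(\Ga)$, an embedding $j$ is the sum of the identity on $\UU^{\oplus2}$ and an embedding $P\hookrightarrow\EE_8$.
The latter is unique up to $\OO(\EE_8)$, because the root subsystems of type $\rA_k$ in $\EE_8$ are conjugate for $k\leq 6$ and $\OO(P)=\pm W(P)$.

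We claim that $G_j$ is transitive on $\Omega(\alpha)$ for every $\alpha$. Two elements of $\Omega(\alpha)$ have the same component in $\ov\UU^{\oplus2}$. So their components
$z,z'\in\ov\EE_8\setminus\ov P$ have the same value of $q$ and the same products with $\ov P$. By Witt's theorem some isometry of $\ov\EE_8$ fixes $\ov P$ pointwise and sends $z$ to $z'$.
It lifts to $g\in\OO(\EE_8)$, since $\OO(\EE_8)\to\OO(\ov\EE_8,q)$ is surjective. Then $g$ sends each simple root $r$ of $P$ to $\pm r$.
The Dynkin diagram of $P$ is connected, so the signs agree, and $g$ or $-g$ fixes $P$ pointwise. This proves the claim.

The lattice $K$ contains the complement of $\rA_6$ in $\EE_8$, which is $\bin{-2}{1}{-4}$. Hence $\Omega(0)$ contains the class of a vector of norm $-4$ in $K$. By transitivity it consists of such classes,
so $0\notin\Im(\Phi_X)$. Since $\nu(0)>0$, Lemma \ref{nu} shows that $\nu(\alpha)>0$ for all $\alpha$. By Corollary \ref{fibres}, each non-zero $\alpha$ has exactly one preimage.

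\subsubsection*{Proof of Theorem D: necessity}

Suppose that each non-zero $\alpha$ has exactly one preimage. Then $T(X)=L(2)$ with $L$ as in Corollary B. By Lemma \ref{nu} and Corollary \ref{fibres}, the embedding $j$ is unique up to $\OO(\Ga)$, and
$\Omega(\alpha)$ is a single orbit of $W=W(K)$ for each $\alpha\neq0$.

The reflection in a root $r$ acts on $\ov\Ga$ by $v\mapsto v+(v.\bar r)\bar r$. Distinct pairs of roots $\pm r$ have distinct classes in $\ov K$.
If $\bar r\in R$, then $\Z r$ is an orthogonal direct summand of $K$.

\medskip

{\em Step 1: we have $R\neq\ov L$.} Suppose that $R=\ov L$. Then $q$ is linear on $\ov L$ and $m=6-n$.
If $m=0$, then $\ov K=R$, so the root classes are linearly independent elements of $R$. Choose $\alpha\neq0$ that is non-zero on at most one of them.
An orbit in $\Omega(\alpha)$ then has at most two elements, while $\nu(\alpha)\geq32$. So $m\geq1$.

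Let $\alpha\notin\{0,q\}$, and pick $x\in R$ with $(q+\alpha)(x)=1$. Then $q(v+x)=q(v)+1$ for $v\in C_\alpha$. So $\Omega(\alpha)$ is half of $C_\alpha$ and meets every coset of $R$ in $C_\alpha$.
It is not an affine hyperplane, because $q$ is not an affine function on $C_\alpha$ when $m\geq1$. Thus the differences of elements of $\Omega(\alpha)$ span $\ov K$.
By transitivity the root classes span $\ov K$. Hence $\ov K=\bigoplus\ov Q_i$, where the $Q_i$ are the irreducible components of the root sublattice of $K$, and accordingly $R=\bigoplus R_i$.

Suppose that there are at least two components. The annihilators of $R_1$ and $R_2$ together span the dual of $R$, which has dimension $n\geq2$. So, after renumbering, some $\alpha\notin\{0,q\}$ vanishes on $R_1$.
Then $C_\alpha$ contains a vector $v$ orthogonal to $\ov Q_1$, and adding an element of $R$ we can assume $v\in\Omega(\alpha)$.
The orbit of $v$ lies in $v+\bigoplus_{i\neq1}\ov Q_i$, which contradicts the previous paragraph.

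So there is a single component, of rank $12-n$. The radical of an irreducible root lattice modulo 2 has dimension at most 2, hence $n=2$. But then $K\cong\EE_8\oplus L(-1)$ by the uniqueness of $j$, and the root system of this lattice is not
irreducible of rank 10.

\medskip

{\em Step 2: the set $Z_1$ consists of the classes of the roots in one irreducible component $\Delta$ of the root system of $K$.}
If $\alpha$ is the product with $x\in\ov L\setminus R$, then $\alpha\neq0$ and $\Omega(\alpha)=x+Z_{q(x)}$. By Step 1 there is such an $x$ with $q(x)=1$.
So $Z_1$ is a single $W$-orbit, and $m\geq1$. Writing $s=s(0)$, we get from Lemma \ref{nu}
\begin{equation} \label{Z1}
|Z_1|=2^{\ell-1}(4^m-2^ms-1+s^2).
\end{equation}
It is enough to show that $Z_1$ contains a root class. If not, then all root classes lie in $R$, so $W$ acts trivially on $\ov K$ and $|Z_1|=1$. Then $m=s=1$, $\ell=0$ and $n=10$.
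In this case $\ov L$ also has a non-zero $x$ with $q(x)=0$, so $Z_0$ is a single orbit too. This is absurd, since $|Z_0|=2$.

\medskip

{\em Step 3: if $m=1$, then $K$ is $\rA_1\oplus\rA_2$ or $\bin{-2}{1}{-4}$.}
If $s=-1$, then Corollary B and Step 1 give $n=6$ and $\ell=4$. By (\ref{Z1}), $\Delta$ has 96 roots. This is impossible in rank at most 6.

Let $s=0$, so that $q(R)\neq0$ and $|Z_1|=3\cdot2^{\ell-1}$. As $R\neq\ov L$, there is an $\alpha$ such that $q+\alpha$ is of minus type. It agrees with $q$ on $R$, so $\Omega(\alpha)$ is stable under
translation by $R$. Since $\nu(\alpha)=2^\ell$, the set $\Omega(\alpha)$ is a single coset of $R$. Only reflections in roots with $\bar r\in R$ can move its elements, so such root classes span $R$.
Thus $K=\rA_1^{\oplus\ell}\oplus K'$, where $K'$ has rank 2 and contains $\Delta$. This forces $\ell=1$ and $K'=\rA_2$.

Let $s=1$. Then $Z_1$ is a coset of $R$, so the roots in $\Delta$ have pairwise even products. Hence $\Delta=\{\pm r\}$ and $\ell=0$. Since $s=1$, we have
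$K(-1)\cong\bin21{4t}$ for some $t\geq1$. The discriminant group is cyclic of order $d=8t-1$. The group $\OO(K)$ is generated by $-1$ and the reflection in $r$, so it acts on this group by $\pm1$.
By (L2), the uniqueness of $j$ implies that $K$ is alone in its genus and that every isometry of its discriminant form comes from $\OO(K)$. So $d$ is a power of a prime, which must be congruent to 7 modulo 8.
Then 2 is a square modulo $d$, and $\bin41{2t}$ has the same discriminant form as $\bin21{4t}$. These two lattices are therefore isomorphic. The first one does not represent 2 when $t\geq2$, so $t=1$.

\medskip

{\em Step 4: if $m\geq2$, then $K$ is one of $\rA_4,\rA_5,\DD_5,\DD_6,\EE_6,\EE_7,\EE_8$.}
By Lemma \ref{span}, $\Delta$ generates a sublattice of odd index in $K$. Its rank is $h=\ell+2m\geq4$, and by (\ref{Z1}) it has at least $3\cdot2^{h-3}$ positive roots.
The irreducible simply laced root systems with this property are the seven listed ones and $\DD_4$. Their discriminants have no odd square factors, so $\Delta$ generates $K$.
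The lattice $\DD_4$ is excluded because it has $m=1$.

\medskip

{\em Step 5: conclusion.} The nine lattices found above,
$$\EE_8,\quad\EE_7,\quad\EE_6,\quad\DD_5,\quad\rA_4,\quad\rA_1\oplus\rA_2,\quad\bin{-2}{1}{-4},\quad\DD_6,\quad\rA_5,$$
are the orthogonal complements in $\EE_8$ of $P=\rA_0,\ldots,\rA_6$, $\rA_1\oplus\rA_1$, $\rA_1\oplus\rA_2$, respectively.
So $L$ has the same signature and discriminant form as $\UU^{\oplus2}\oplus P$, and is isomorphic to it by \cite[Cor.~1.13.3]{N}.

It remains to exclude the last two cases. In the coordinates of Section \ref{kumm}, let $P$ be spanned by $e_1-e_2$ and $e_4-e_5$, together with $e_2-e_3$ in the last case.
The roots $z=e_1+e_4$ and $z'=e_1+e_5$ induce the same linear form on $\ov P$. Their classes are not in $\ov P$, since they have odd product with $e_4-e_5$, whose class lies in the radical of $\ov P$.
Take $u\in\ov\UU^{\oplus2}$ with $q(u)=1$. Then $u+\bar z$ and $u+\bar z'$ belong to the same set $\Omega(\alpha)$, and $\alpha\neq0$.
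An element of $W$ taking one to the other would fix $P$ pointwise and send $z$ to $\pm z'$. This is impossible, because $z$ and $z'$ have equal non-zero products with $e_1-e_2$ and opposite non-zero products with $e_4-e_5$. $\Box$

\end{document}
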